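\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[linesnumbered,noend,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}

\title{Simpler graphic matroid parity:\\ Breaking the $nm$ barrier with one sample and two fingerprints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The input of the graphic matroid parity problem is a multigraph on $n$ vertices whose edges come in $m$ pairs, and the task is to select as many pairs as possible without creating a cycle. The $\tO(nm)$-time algorithm of Gabow--Stallmann~[ICALP'85] was recently improved by Terao~[arXiv'26], who obtained a randomized algorithm running in $\tO(n^{3/2}\sqrt m+\sqrt n\,m)$ time.

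We give a short proof of Terao's theorem. Our algorithm starts from one uniform sample of the pairs. It alternates between solving the problem on its current pairs and adding every pair that violates the dual solution. Two random labels per vertex suffice to recognize a violating pair in polylogarithmic time. The only algorithm we use without proof is the augmenting-path search of Gabow--Stallmann. As a by-product, the same lemmas improve the running time to $\tO(n^2+\sqrt n\,m)$.
\end{abstract}

\section{Introduction}

Matroid parity~\cite{Law76} contains both graph matching and matroid intersection as special cases. It is intractable for matroids given by an oracle~\cite{JK82}, but Lov\'asz proved a min--max formula and gave a polynomial-time algorithm for linear matroids~\cite{Lov80,Lov81}.

This paper concerns the graphic case. Here the edges of a multigraph $G=(V,E)$ with $n$ vertices are grouped into $m$ disjoint pairs, called \emph{lines}. A set of lines is a \emph{(graphic matroid) matching} if its edges form a forest, and we seek a matching with the largest number of lines.

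Gabow--Stallmann solved this problem by augmenting paths, first in $O(n^2m)$ time~\cite{GS86} and, with a faster implementation, in $\tO(nm)$ time\footnote{$\tO$ hides factors polylogarithmic in $n$ and $m$.}~\cite{GS85}. Cheung--Lau--Leung~\cite{CLL14} gave an algebraic $\tO(n^4)$-time algorithm. For the two classical special cases, $\tO(\sqrt n\,m)$ time has long been known: see Micali--Vazirani~\cite{MV80} for graph matching and Gabow--Xu~\cite{GX89} for graphic matroid intersection.

Very recently, Terao~\cite{Ter26} broke the $nm$ barrier for graphic matroid parity. Terao's proof first builds a $(1-\eps)$-approximation algorithm on the multiplicative-weights framework of Assadi~\cite{Ass25}. Each iteration must find the lines that violate a dual solution. This is done by enumerating the fingerprints of paths in contracted trees, followed by a case analysis that uses dictionaries, lowest common ancestors, heavy-light decomposition and segment trees. One may ask how much of this is needed.

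\begin{center}
\fbox{Does the $nm$ barrier for graphic matroid parity fall to a short, elementary argument?}
\end{center}

We show that it does, by reproving the main theorem of~\cite{Ter26} with none of the tools just listed except the idea of a random fingerprint.

\begin{restatable}[Terao~\cite{Ter26}]{theorem}{mainthm}\label{thm:main}
A maximum graphic matroid matching can be computed by a randomized algorithm, with high probability, in $\tO(n^{3/2}\sqrt m+\sqrt n\,m)$ time.
\end{restatable}

The proof occupies Sections~\ref{sec:exact}--\ref{sec:test}. Like the original, it takes the Gabow--Stallmann search as given (Theorem~\ref{thm:gs}); by itself, that search yields only the $\tO(nm)$ bound.

If we bring weights back, our lemmas also give better bounds. The next theorem is not needed for Theorem~\ref{thm:main}.

\begin{restatable}{theorem}{fasterthm}\label{thm:faster}
With high probability, a $(1-\eps)$-approximate maximum graphic matroid matching can be computed in $\tO(n^2+m/\eps)$ time for any $\eps\in(0,1)$, and a maximum one in $\tO(n^2+\sqrt n\,m)$ time.
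\end{restatable}

The first bound improves on the $\tO((n^2+m)/\eps)$ of~\cite[Theorem~2]{Ter26}. The second improves on Theorem~\ref{thm:main} for $n^{1+\Omega(1)}\le m\le n^{2-\Omega(1)}$, and it is $\tO(\sqrt n\,m)$ as soon as $m\ge n^{3/2}$.

\subsection{Additional related work}

The closest work is~\cite{Ter26}, and we keep several of its ideas: sampling against the Gabow--Stallmann dual solutions, counting these solutions, carrying the matching from round to round, testing span membership by random labels on a forest, and finishing with plain augmentations.

Growing a random sample by its violated constraints is the first of Clarkson's two algorithms for linear programming~\cite{Cla95}. The variant that samples only once is due to G\"artner--Welzl~\cite{GW01}; see also Brise--G\"artner~\cite{BG11}. For bipartite matching, Behnezhad et al.~\cite{BDETY17} used iterated sampling to obtain a $(1-\eps)$-approximation in $O(1/\eps)$ rounds from $\tO(n^{3/2}/\eps)$ edges, which is the trade-off of our rounds when $m=\Theta(n^2)$. The union bound over dual solutions appears in Assadi~\cite{Ass25} and, for matroid intersection, in Quanrud~\cite{Qua24}. Reading an index from the ratio of two linear sketches is the familiar one-sparse recovery trick; see, e.g.,~\cite{CF14}. For general linear matroid parity, Hamada--Iwata~\cite{HI26} recently gave a shortest augmenting path algorithm.

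What is new here is the accounting that makes the weight-free scheme fast enough (Section~\ref{sec:exact}) and the test for violating lines (Section~\ref{sec:test}).

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notation.}
Graphs have no loops, and $n$ is larger than a suitable constant. ``With high probability'' means with probability at least $1-n^{-c}$, for a constant $c$ of our choice. We write $L$ for the set of lines and $\nu\le n/2$ for the size of a maximum matching. Sizes of matchings always count lines.

We identify an edge $\{u,v\}$ with the vector $\mathbf 1_u+\mathbf 1_v\in\F_2^V$, so that forests are exactly the linearly independent edge sets. The span of a set of lines is the span of their edges. The three \emph{points} of a line $\{e,\bar e\}$ are the vectors $e$, $\bar e$ and $e+\bar e$.

\subparagraph*{The Gabow--Stallmann search.}
One search either augments a matching or returns a dual solution attaining Lov\'asz's min--max formula.

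\begin{theorem}[Gabow--Stallmann~\cite{GS85,GS86}]\label{thm:gs}
Let $P\subseteq L$, and let $M\subseteq P$ be a matching. A deterministic procedure $\Search(P,M)$ does one of the following in $\tO(n+|P|)$ time.
\begin{itemize}
\item It \emph{succeeds}, and returns a matching in $P$ of size $|M|+1$.
\item It \emph{fails}, and returns a partition $(P_1,\dots,P_k)$ of $P$ and, for each $i$, a possibly empty set $T_i$ of edges from the lines of $M\cap P_i$. Writing
\[
\alpha_i=\sum_{e\in T_i}e,\qquad A=\Span\{\alpha_1,\dots,\alpha_k\},\qquad U_i=A+\Span(P_i),
\]
we then have
\begin{equation}\label{eq:tight}
|M|=\dim A+\sum_{i=1}^k\left\lfloor\frac{\dim(U_i/A)}2\right\rfloor .
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The dual solution is constructed in~\cite[pp.~145--146]{GS86}, and the running time of one search comes from~\cite{GS85}. These papers do not combine the two in a single statement; Appendix~C of~\cite{Ter26} is a guide to the relevant passages. We need nothing about the search beyond Theorem~\ref{thm:gs}.
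\end{remark}

\begin{definition}
After a failed search, a line of $L$ is \emph{covered} if one of its points lies in $A$, or if some $U_i$ contains both of its edges. The other lines of $L$ are the \emph{violators} of the search.
\end{definition}

We assume $m\ge n$ throughout. Otherwise, at most $m+1$ calls of $\Search(L,\cdot)$ solve the problem in $\tO(nm)$ time, which is within all the claimed bounds.

\section{Technical overview}

A search is cheap when $P$ is small, so we want most augmentations to happen inside a small working set $P$. We start with about $\sqrt{nm}$ random lines. Whenever the search fails, we add all its violators to $P$.

\subparagraph*{The working set is small while many augmentations remain.}
Only $n^{O(n)}$ sets of violators are possible, so the initial sample meets every large one. Since violators lie outside $P$, each round adds only $\tO(\sqrt{nm})$ lines. On the other hand, if the current matching is $d$ lines short of optimal, then $d$ of the added lines belong to a fixed maximum matching. A line can be added only once, so these deficits sum to at most $n/2$ over all rounds. This one inequality bounds both the cost of the rounds and the number of augmentations left after them.

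\subparagraph*{A line identifies the subspaces that might contain it.}
To find the violators, we must avoid comparing each line with each $U_i$. Modulo $A$, the matched edges of the different parts span independent subspaces, and the $i$-th of these has codimension at most one in $U_i$. A line inside $U_i$ therefore has a point in that subspace. We fingerprint every vector twice, scaling the $i$-th subspace by a factor $\lambda_i$ the second time. The ratio of the two fingerprints of the point then reveals $i$.

\section{Fast exact algorithm (Proof of Theorem~\ref{thm:main})}\label{sec:exact}

We need three facts about violators. The first two are proved in Section~\ref{sec:structure}, and the third in Section~\ref{sec:test}.

\begin{lemma}\label{lem:duality}
Suppose that $\Search(P,M)$ fails, and let $Z$ be its set of violators. Then $Z\cap P=\emptyset$, and every matching $N\subseteq L$ satisfies $|N\cap Z|\ge|N|-|M|$. In particular, $M$ is a maximum matching in $P$.
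\end{lemma}

\begin{lemma}\label{lem:count}
Let $\cZ$ be the family of violator sets of all failed searches, over all choices of $P$ and $M$. Then $|\cZ|\le n^{4n}$.
\end{lemma}

\begin{restatable}{lemma}{testlemma}\label{lem:test}
Given the output of a failed search, its violators can be listed in $\tO(m)$ time. The list is correct with high probability.
\end{restatable}

\begin{algorithm}[ht]
\caption{Maximum graphic matroid matching}\label{alg:main}
Let $R$ contain each line of $L$ independently with probability $p=\sqrt{n/m}$.\\
$P\gets R$, $M\gets\emptyset$\\
\For{$t=1$ \KwTo $\tau:=\lceil\sqrt n\,\rceil$}{
  Augment $M$ by $\Search(P,M)$ until the search fails.\label{line:inner}\\
  Add all violators of the failed search to $P$.\label{line:add}
}
Augment $M$ by $\Search(L,M)$ until the search fails.\label{line:final}\\
\Return{$M$}
\end{algorithm}

\mainthm*

\begin{proof}
We run Algorithm~\ref{alg:main}. By Line~\ref{line:final} and Lemma~\ref{lem:duality}, its output is always a maximum matching. We show that the time bound holds with high probability. (Stopping the algorithm at that bound gives a worst-case running time and a small probability of failure.)

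Put $q=5\sqrt{nm}\ln n$. A fixed set of more than $q$ lines is disjoint from $R$ with probability at most $e^{-pq}=n^{-5n}$. By Lemma~\ref{lem:count}, with probability at least $1-n^{-n}$, every member of $\cZ$ that is disjoint from $R$ has at most $q$ lines. Also, $|R|$ has mean $\sqrt{nm}\ge n$, so $|R|\le q$ with high probability by the Chernoff bound. Assume that both events occur and that all $\tau$ lists from Lemma~\ref{lem:test} are correct. The violators of each round avoid $P\supseteq R$, so there are at most $q$ of them. Hence $|P|\le tq$ in Line~\ref{line:inner} of round $t$.

Fix a maximum matching $M^*$. Let $d_t$ be the value of $\nu-|M|$ after round $t$, so that $\nu=d_0\ge d_1\ge\dots\ge d_\tau\ge0$. By Lemma~\ref{lem:duality}, round $t$ adds to $P$ at least $d_t$ lines of $M^*$ that were not in $P$ before. Therefore
\begin{equation}\label{eq:deficits}
d_1+d_2+\dots+d_\tau\le\nu .
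\end{equation}

Round $t$ makes $d_{t-1}-d_t$ successful searches, each taking $\tO(tq)$ time. Since
\begin{equation}\label{eq:abel}
\sum_{t=1}^{\tau}t\,(d_{t-1}-d_t)\le\sum_{t=0}^{\tau-1}d_t ,
\end{equation}
and the right-hand side is at most $2\nu\le n$ by~\eqref{eq:deficits}, these searches take $\tO(nq)=\tO(n^{3/2}\sqrt m)$ time in total. The failed search and Line~\ref{line:add} take $\tO(m)$ time per round, and so $\tO(\sqrt n\,m)$ time in total. Finally, \eqref{eq:deficits} gives $d_\tau\le\nu/\tau\le\sqrt n$, so Line~\ref{line:final} also takes $\tO(\sqrt n\,m)$ time.
\end{proof}

\section{Structure of the dual solution (Proofs of Lemmas~\ref{lem:duality} and~\ref{lem:count})}\label{sec:structure}

Fix a failed search $\Search(P,M)$. We use the notation of Theorem~\ref{thm:gs} and put $u_i=\dim(U_i/A)$. Lemma~\ref{lem:duality} is the easy direction of Lov\'asz's formula.

\begin{proof}[Proof of Lemma~\ref{lem:duality}]
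The lines of $P_i$ lie in $U_i$, so $Z\cap P=\emptyset$. It remains to show that $|N\setminus Z|\le|M|$. Partition $N\setminus Z$ into $N_0,N_1,\dots,N_k$, where each line of $N_0$ has a point in $A$, and the lines of $N_i$ lie in $U_i$ for $i\ge1$. Let $b_i=\dim(A\cap\Span(N_i))$. The edges of $N$ are linearly independent, so $|N_0|\le b_0$ and $\sum_{i=0}^k b_i\le\dim A$. For $i\ge1$, the quotient map $\Span(N_i)\to U_i/A$ shows that $2|N_i|\le b_i+u_i$, and thus $|N_i|\le b_i+\lfloor u_i/2\rfloor$. Summing and using~\eqref{eq:tight} gives $|N\setminus Z|\le|M|$.
\end{proof}

Let $M_i=M\cap P_i$, let $F_i$ be the set of edges of $M_i$, and let $B_i=A+\Span(F_i)\subseteq U_i$. Complementary slackness forces $B_i$ to be almost all of $U_i$.

\begin{lemma}\label{lem:codim}
For every $i$, we have $U_i=B_i\cup(x_i+B_i)$ for some edge $x_i$ of $P_i$. Consequently, every line with both edges in $U_i$ has a point in $B_i$.
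\end{lemma}

\begin{proof}
Let $a_i=1$ if $T_i\ne\emptyset$, and $a_i=0$ otherwise. The sets $F_i$ partition a linearly independent set, and $T_i\subseteq F_i$. Hence $\dim A=\sum_i a_i$ and $\dim(B_i/A)=2|M_i|-a_i$. As $u_i\ge 2|M_i|-a_i$, we get
\[
a_i+\lfloor u_i/2\rfloor\ge|M_i| .
\]
By~\eqref{eq:tight}, both sides sum to $|M|$, so equality holds for every $i$. Thus $u_i\le2(|M_i|-a_i)+1\le\dim(B_i/A)+1$, that is, $\dim(U_i/B_i)\le1$. Take for $x_i$ an edge of $P_i$ outside $B_i$ if there is one, and any edge of $P_i$ otherwise. Finally, if $e,\bar e\in U_i\setminus B_i$, then both lie in $x_i+B_i$, so $e+\bar e\in B_i$.
\end{proof}

If $M_i=\emptyset$, then $\alpha_i=0$ and $B_i=A$, so every line in $U_i$ already has a point in $A$. Discarding such parts changes neither $A$ nor the violators. From now on we keep only the parts with $M_i\neq\emptyset$ and number them $1,\dots,k$, so that $k\le n/2$.

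\begin{proof}[Proof of Lemma~\ref{lem:count}]
By Lemma~\ref{lem:codim}, the violators are determined by the triples $(F_i,T_i,x_i)$ for $i\le k$. The sets $F_i$ and $T_i$ can be written as $n$ records. Each record is blank, or consists of a pair of vertices, the index $i$ of the set $F_i$ containing that edge, and a bit for membership in $T_i$. This leaves at most $n^3$ choices per record. The edges $x_i$ can be written as $\lfloor n/2\rfloor$ records with at most $n^2$ choices each. Hence $|\cZ|\le n^{3n}\cdot n^n$.
\end{proof}

\section{Fast span-membership tests via two fingerprints (Proof of Lemma~\ref{lem:test})}\label{sec:test}

We keep the notation of Section~\ref{sec:structure}.

\testlemma*

\begin{proof}
Choose a root in each component of the forest $(V,F_1\cup\dots\cup F_k)$. Let $F_0$ be the set of unit vectors of the roots, and let $\alpha_0=0$. Then $F_0\cup F_1\cup\dots\cup F_k$ is a basis of $\F_2^V$, so every vector decomposes uniquely as $y=y_0+\dots+y_k$ with $y_j\in\Span(F_j)$. Since $\alpha_j\in\Span(F_j)$,
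\begin{equation}\label{eq:blocks}
\begin{aligned}
y\in A&\iff y_j\in\{0,\alpha_j\}\text{ for all }j,\\
y\in B_i&\iff y_j\in\{0,\alpha_j\}\text{ for all }j\ne i .
\end{aligned}
\end{equation}

\emph{The fingerprints.}
Let $\K$ be a field of characteristic $2$ whose size is a sufficiently large polynomial in $n$.\footnote{For example, $\K=\F_2[z]/(z^{2s}+z^{s}+1)$, where $s=\Theta(\log n)$ is a power of $3$; see~\cite[Theorem~1.1.28]{vL99}. Its arithmetic takes $\tO(1)$ time.} Let $\lambda_j\in\K$ be the element whose bit string is the binary expansion of $j$. Mark one edge in each nonempty $T_j$. Give every unmarked basis vector an independent uniform value in $\K$, and give the marked edge of $T_j$ the sum of the values of the other edges of $T_j$. Let $h\colon\F_2^V\to\K$ be the additive extension of these values, so that $h(\alpha_j)=0$ for all $j$. Define a second additive map by
\[
g(y)=\sum_{j=0}^k\lambda_j\,h(y_j).
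\]
Both maps are known on the basis. Walking down from the roots, we compute $h(\mathbf 1_v)$ and $g(\mathbf 1_v)$ for all $v\in V$ in $\tO(n)$ time. After that, we can evaluate $h$ and $g$ on any sum of at most two edges in $\tO(1)$ time.

\emph{Testing a vector.}
For a fixed $y$, the values $h(y_0),\dots,h(y_k)$ are independent. If $y_j\in\{0,\alpha_j\}$, then $h(y_j)=0$. Otherwise $h(y_j)$ is uniform, because $y_j$ or $y_j+\alpha_j$ is a nonempty sum of unmarked basis vectors. Now
\[
h(y)=\sum_j h(y_j)\qquad\text{and}\qquad g(y)-\lambda_i h(y)=\sum_{j\ne i}(\lambda_j-\lambda_i)\,h(y_j).
\]
By~\eqref{eq:blocks}, the first sum is zero if $y\in A$ and uniform otherwise. Likewise, the second is zero if $y\in B_i$ and uniform otherwise. At most $n^4$ vectors are sums of at most two edges. So, except with probability $n^5/|\K|$, all such $y$ and all $i$ satisfy
\begin{equation}\label{eq:tests}
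y\in A\iff h(y)=0,\qquad\qquad y\in B_i\iff g(y)=\lambda_i h(y).
\end{equation}
Assume this from now on. We find the edges $x_i$ of Lemma~\ref{lem:codim} by testing each edge of $P_i$ for membership in $B_i$, in $\tO(m)$ total time. For any edge $e$ and index $i$, we can then decide in $\tO(1)$ time whether $e\in U_i$, by testing $e$ and $e+x_i$ for membership in $B_i$.

\emph{Testing a line.}
If $h$ vanishes at one of its three points, the line is covered. Otherwise, it is covered exactly when both its edges lie in some $U_i$. In that case one of its points $y$ lies in $B_i$ by Lemma~\ref{lem:codim}, and~\eqref{eq:tests} gives
\[
\lambda_i=g(y)/h(y).
\]
So we compute this ratio at the three points, read off at most three indices $i\in\{1,\dots,k\}$, and test both edges against each of these $U_i$. This takes $\tO(1)$ time per line.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

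\section{Further improvement by reweighting (Proof of Theorem~\ref{thm:faster})}

Instead of adding the violators to $P$, we now double their weights, as in~\cite{Cla95,Ass25,Ter26}. Unlike in~\cite{Ter26}, the sample starts small and grows linearly with the round, so that~\eqref{eq:abel} applies again.

\fasterthm*

\begin{proof}
Since $\nu<n$, we may assume $\eps\ge1/n$. Choose $\tau=\tO(1/\eps)$ with $\log_2(m(\tau+1))\le\eps\tau$. Start with $M=\emptyset$ and with weight $w_\ell=1$ on every line. In round $t=1,\dots,\tau$, let $W$ be the current total weight and let $s_t=5tn\ln n$. Let $R$ contain each line $\ell$ independently with probability $\min\{1,s_tw_\ell/W\}$, and put $P=R\cup M$. Augment $M$ by $\Search(P,M)$ until the search fails, and double the weights of the violators.

Given the earlier rounds, a fixed set of weight more than $W/t$ is disjoint from $R$ with probability at most $e^{-s_t/t}=n^{-5n}$. By Lemmas~\ref{lem:duality}--\ref{lem:test} and the Chernoff bound, the following holds with high probability in every round: the violators are listed correctly, their weight is at most $W/t$, and $|P|=\tO(tn)$. The final total weight is then at most $m\prod_{t=1}^{\tau}(1+1/t)=m(\tau+1)$.

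Define $M^*$ and $d_t$ as in Section~\ref{sec:exact}. By Lemma~\ref{lem:duality}, round $t$ doubles the weights of at least $d_t$ lines of $M^*$. At the end, $2^{d_1+\dots+d_\tau}\le\prod_{\ell\in M^*}w_\ell\le(m(\tau+1))^\nu$, and therefore
\[
d_1+\dots+d_\tau\le\nu\log_2(m(\tau+1)).
\]
This gives $d_\tau\le\eps\nu$, so $M$ is a $(1-\eps)$-approximation. It also bounds the right-hand side of~\eqref{eq:abel} by $\tO(n)$. A search in round $t$ takes $\tO(tn)$ time, so the successful searches take $\tO(n^2)$ time in total. Everything else takes $\tO(m)$ time per round, which proves the first bound.

For the second bound, take $\eps=1/\sqrt n$ and finish with $O(\sqrt n)$ calls of $\Search(L,M)$.
\end{proof}

\end{document}
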